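\documentclass[oneside,a4paper,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Spl}{\mathrm{Sp}}
\newcommand{\iCZ}{\mathfrak i_{\mathrm{CZ}}}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[A direct proof of the product formula]{A direct proof of the product
formula for the Conley--Zehnder index of symplectic paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the product formula of de Gosson, de Gosson and
Piccione for the Conley--Zehnder index, for all continuous symplectic paths
and with no condition on their endpoints. The formula is read off from the
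definition of the index and one matrix identity for the Cayley transform,
without deforming the paths and without any auxiliary index. We also correct
a sign and a missing inverse in the original statements.
\end{abstract}

\maketitle

\section{Introduction}

Linearizing a Hamiltonian flow along a periodic orbit produces a path $\Phi$
of symplectic matrices. Its Conley--Zehnder index $\iCZ(\Phi)$ counts, with
signs, the instants at which $\Phi(t)$ has the eigenvalue $1$. The index goes
back to \cite{CZ}, and Robbin and Salamon \cite{RS} extended it to paths with
arbitrary endpoints. Iterating the orbit amounts to multiplying paths, so one
wants to know the defect
\[
\iCZ(\Phi_1\Phi_2)-\iCZ(\Phi_1)-\iCZ(\Phi_2).
\]
The product formula of M.~de Gosson, S.~de Gosson and Piccione \cite{GGP}
computes it from the endpoints of $\Phi_1$ and $\Phi_2$. It has three
versions, in terms of H\"ormander indices, of classical Cayley transforms and
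of generalized Cayley transforms. The purpose of this note is to derive all
three from one short argument.

The earlier proofs known to us go through a second index on the Lagrangian
Grassmannian. In \cite{GG} this is Leray's index; see also \cite{G}. In
\cite{GGP} the product is deformed into a concatenation of a right and a left
translate. The effect of each translation is identified with a H\"ormander
index, whose independence of the path is taken as known, and that index is
then evaluated along auxiliary Lagrangian paths. There are efficient
treatments of the H\"ormander index itself. Robbin and Salamon \cite{RS} use
the homotopy invariance of their index for pairs of paths, and Vit\'orio
\cite[\S2.1]{V} combines subdivision with the cocycle relation for the
Kashiwara index; see also \cite{BCLS,CLM}. These take care of the last stage
of the proof, and leave the deformation and the translations in place.

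Here all of these stages are replaced by one observation about matrices.
Locally, $2\,\iCZ(\Phi)$ is by definition the increment of
$\sign C_\psi(\Phi(t))$, where $C_\psi$ is the Cayley transform with pole
$\psi$. If the pole is moved by the first factor, then
\[
\sign C_{A\psi}(AB)-\sign C_{A\psi}(A)-\sign C_\psi(B)
\]
turns out to be the signature of the quadratic form
\[
\omega\big(x,(AB-I)z\big)-\omega\big(x,(A-I)y\big)-\omega\big(y,(B-I)z\big),
\]
in which $\psi$ does not appear. A small motion of the pole changes no rank,
hence no signature, and so the local defects telescope. Both paths are handled
at once, and degenerate endpoints need no separate treatment.

Several ingredients are classical. The form above is Kashiwara's form
\cite{LV} for the graphs of $A^{-1}$, $I$ and $B$. Up to conventions its
signature is Meyer's cocycle \cite{M}, whose connection with Maslov-type
indices is well known \cite{GR}. The substitution that splits it comes from
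the proof of the cocycle relation in \cite[\S1.5]{LV}. It also appears, with
an analogue of \eqref{eq:pairing} for Lagrangian frames, in
\cite[\S2.1]{BCLS}, where it is traced to Meinrenken and Feldstein.
Subdivision is used as in \cite{V}, and the transform $C_\psi$ is that of
\cite{GGP}. Our contribution is the shortcut through the moving pole. No
result of these works is assumed, apart from the definitions of the indices.

Section~\ref{sec:prelim} contains the definitions and the identity for the
Cayley transform. In Section~\ref{sec:product} we prove the product formula
and deduce its three versions. Two of them are misstated in the preprint
\cite{GGP}, as Remark~\ref{rem:corrections} explains.
Section~\ref{sec:iteration} gives the resulting estimate for iterated paths.

\section{Preliminaries on the Cayley transform and the Conley--Zehnder
index}\label{sec:prelim}

Throughout, $(V,\omega)$ is a real symplectic space of dimension $2n$, $\Spl$
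is its symplectic group and $I$ is the identity. The signature of a possibly
degenerate symmetric form is $\sign=\mathrm n_+-\mathrm n_-$, the number of
positive eigenvalues minus the number of negative ones.\footnote{The opposite
convention is adopted in \cite{GGP}. Switching reverses the sign of every
index and every signature, so the product formulas are unaffected.} By
continuity of eigenvalues, the signature is constant along a continuous path
of symmetric forms of constant rank.

\subsection{The Cayley transform}
For $\psi\in\Spl$ let
\[
\Spl_\psi=\{X\in\Spl: X-\psi\text{ is invertible}\}.
\]
Every finite subset of $\Spl$ lies in some $\Spl_\psi$. Indeed, for each $X$
the function $\psi\mapsto\det(X-\psi)$ is real-analytic on the connected group
$\Spl$ and is nonzero at $-X$, so it is nonzero on a dense open set.

When $I,X\in\Spl_\psi$, put
\begin{equation}\label{eq:cayley}
R_X=(X-\psi)^{-1}(I-\psi),\qquad
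C_\psi(X)(v,w)=\omega\big(v,(X-I)R_Xw\big).
\end{equation}
The bilinear form $C_\psi(X)$ is the \emph{Cayley transform of $X$ with pole
$\psi$}. Note that $R_I=I$ and $C_\psi(I)=0$. Since $R_X$ is invertible,
\emph{the rank of $C_\psi(X)$ is that of $X-I$, whatever the pole}.

\begin{lem}\label{lem:cayley}
Let $I,X,Y\in\Spl_\psi$. Then $C_\psi(X)$ is symmetric, and for all $v,w\in V$
\begin{align}
\big(C_\psi(Y)-C_\psi(X)\big)(v,w)
&=\omega\big(R_Xv,(X^{-1}Y-I)R_Yw\big)\label{eq:pairing}\\
&=C_{X^{-1}\psi}(X^{-1}Y)(R_Xv,R_Xw).\label{eq:pole}
\end{align}
\end{lem}

\begin{proof}
The vectors $x=R_Xv$ and $y=R_Yw$ satisfy $Xx-v=\psi(x-v)$ and
$Yy-w=\psi(y-w)$. Therefore $\omega(Xx-v,Yy-w)=\omega(x-v,y-w)$, which expands
to
\begin{align*}
\omega(Xx,Yy)-\omega(x,y)&=\omega(v,Yy-y)-\omega(w,Xx-x)\\
&=C_\psi(Y)(v,w)-C_\psi(X)(w,v).
\end{align*}
The left side is $\omega(x,(X^{-1}Y-I)y)$. Taking $Y=X$ gives the symmetry,
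and \eqref{eq:pairing} follows. The operator that \eqref{eq:cayley} attaches
to $X^{-1}Y$ and the pole $X^{-1}\psi$ is $(Y-\psi)^{-1}(X-\psi)$. It sends
$R_Xw$ to $R_Yw$, which gives \eqref{eq:pole}.
\end{proof}

Writing $X-I=(X-\psi)-(I-\psi)$ shows that
$(X-I)R_X=(I-\psi)(X-\psi)^{-1}(X-I)$. Hence
$C_\psi(X)=\omega\big((\psi-I)(X-\psi)^{-1}(X-I)\,\cdot\,,\cdot\,\big)$, which
is the expression used in \cite{GGP}.

\subsection{The index}
We use the same definition as \cite{GGP}. Let $L_0,L_1$ be complementary
Lagrangians of a symplectic space with form $\Omega$. A Lagrangian transverse
to $L_1$ is the graph of a map $T:L_0\to L_1$, and so determines the symmetric
form $\Omega(T\cdot,\cdot)$ on $L_0$. The \emph{Maslov index} $\mu_{L_0}$ of
continuous Lagrangian paths is characterized by two rules (see \cite{RS} or
\cite[Chapter~5]{PT}). It is additive under concatenation, and on a path that
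stays transverse to some complement $L_1$ it is half the increment of the
signature of this form.

Give $V\oplus V$ the form $\Omega=\omega\oplus(-\omega)$ and let $\Delta$ be
the diagonal. The \emph{Conley--Zehnder index} of a continuous path $\Phi$ in
$\Spl$ is $\iCZ(\Phi)=\mu_\Delta(\Gr\,\Phi)$, where $\Gr$ denotes the graph.
Take $L_0=\Delta$ and $L_1=\Gr\,\psi$. For the Lagrangian $\Gr\,X$ we have
$T(v,v)=(x-v,Xx-v)$ with $x=R_Xv$, so that
$\Omega\big(T(v,v),(w,w)\big)=\omega(x-Xx,w)=C_\psi(X)(v,w)$. Thus $\iCZ$ is
additive under concatenation, and
\begin{equation}\label{eq:local}
\iCZ\big(\Phi|_{[a,b]}\big)
=\tfrac12\sign C_\psi\big(\Phi(b)\big)-\tfrac12\sign C_\psi\big(\Phi(a)\big)
\end{equation}
whenever $\Spl_\psi$ contains $I$ and $\Phi([a,b])$. The proof of
Theorem~\ref{thm:product} uses nothing else about the index.

\section{The product formula}\label{sec:product}

For $A,B\in\Spl$, let $\sigma(A,B)$ be the signature of the quadratic form
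\[
Q_{A,B}(x,y,z)=\omega\big(x,(AB-I)z\big)-\omega\big(x,(A-I)y\big)
-\omega\big(y,(B-I)z\big)
\]
on $V^3$. Clearly $\sigma(I,I)=0$.

\begin{prop}\label{prop:split}
If $I,A^{-1},B\in\Spl_\psi$, then
\begin{align}
\sigma(A,B)&=\sign\big(C_\psi(B)-C_\psi(A^{-1})\big)
+\sign C_\psi(A^{-1})-\sign C_\psi(B)\label{eq:fixed}\\
&=\sign C_{A\psi}(AB)-\sign C_{A\psi}(A)-\sign C_\psi(B).\label{eq:moving}
\end{align}
\end{prop}

\begin{proof}
Put $\alpha=-C_\psi(A^{-1})$ and $\beta=C_\psi(B)$. By \eqref{eq:pairing} for
the pairs $(A^{-1},B)$, $(A^{-1},I)$ and $(I,B)$,
\begin{align*}
Q_{A,B}(R_{A^{-1}}x,\,y,\,R_Bz)&=(\alpha+\beta)(x,z)-\alpha(x,y)-\beta(y,z)\\
&=\alpha(x,z-y)+\beta(z,x-y).
\end{align*}
The invertible substitution $(x,y,z)=(w+u,\,u+v,\,w+v)$ turns this into
\[
\alpha(w+u,w-u)+\beta(w+v,w-v)=(\alpha+\beta)(w,w)-\alpha(u,u)-\beta(v,v).
\]
This proves \eqref{eq:fixed}. By \eqref{eq:pole}, the forms $\alpha+\beta$ and
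$\alpha$ are congruent to $C_{A\psi}(AB)$ and $C_{A\psi}(A)$ respectively,
which proves \eqref{eq:moving}.
\end{proof}

\begin{teo}\label{thm:product}
Let $\Phi_1,\Phi_2:[0,1]\to\Spl$ be any continuous paths, and write
$A_t=\Phi_1(t)$, $B_t=\Phi_2(t)$. Then
\begin{equation}\label{eq:product}
\iCZ(\Phi_1\Phi_2)-\iCZ(\Phi_1)-\iCZ(\Phi_2)
=\tfrac12\sigma(A_1,B_1)-\tfrac12\sigma(A_0,B_0).
\end{equation}
\end{teo}

\begin{proof}
Both sides are additive under subdivision of $[0,1]$. By compactness, it is
enough to show that each $t_0$ has a neighbourhood $U$ on whose closed
subintervals the formula holds.

Choose $\psi$ with $A_{t_0}^{-1},I,B_{t_0}\in\Spl_\psi$. Then
\[
I,\ A_t,\ A_tB_t\in\Spl_{A_s\psi}
\]
for $s=t=t_0$, and hence for all $s,t$ in a relatively open interval
$U\ni t_0$. The case $s=t$ says that \eqref{eq:moving} applies to $(A_t,B_t)$
for every $t\in U$. For fixed $t$, the forms $C_{A_s\psi}(A_tB_t)$ and
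$C_{A_s\psi}(A_t)$ are continuous in $s\in U$ and have constant rank, so their
signatures do not depend on $s$. We may therefore replace the pole $A_t\psi$
in \eqref{eq:moving} by $\chi=A_{t_0}\psi$:
\[
\sigma(A_t,B_t)=\sign C_\chi(A_tB_t)-\sign C_\chi(A_t)-\sign C_\psi(B_t),
\qquad t\in U.
\]
By \eqref{eq:local}, half the increment of this identity over $[a,b]\subset U$
is the required formula on $[a,b]$.
\end{proof}

It remains to write the right side of \eqref{eq:product} in the notation of
\cite{GGP}. Formula \eqref{eq:fixed} already does so for the generalized
Cayley transform. The other two versions come from one more change of
variables. When $I-A$ is invertible, the \emph{classical Cayley transform} of
$A$, normalized as in \cite{GGP}, is
\[
M_A=\tfrac12\,\omega\big((I+A)(I-A)^{-1}\,\cdot\,,\cdot\,\big).
\]
It is symmetric, because
$M_A(x-Ax,x'-Ax')=\frac12\omega(Ax,x')+\frac12\omega(Ax',x)$.

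\begin{lem}\label{lem:classical}
For all $A,B\in\Spl$ we have $\sigma(A,B)=\sigma(B,A)$. If $I-A$ and $I-B$ are
invertible, then $\sigma(A,B)=\sign(M_A+M_B)$.
\end{lem}

\begin{proof}
Put $p=x-Ax$ and $q=z-Bz$. Expanding the definition gives
$Q_{A,B}(Ax,y,z)=\omega(p,z-y)+\omega(q,x-y)$, and so
\[
Q_{A,B}(Ax,\,x+z-y,\,z)=\omega(x,p)+\omega(z,q)+\omega(p+q,y).
\]
The right side is unchanged when $(A,x)$ and $(B,z)$ are exchanged, which
proves the first claim. If $I-A$ and $I-B$ are invertible, it equals
\[
M_A(p,p)+M_B(q,q)+\omega(p+q,y)=(M_A+M_B)(p,p)+\xi(r),
\]
where $r=p+q$ and $\xi=M_B(\cdot,q-p)+\omega(\cdot,y)\in V^*$. Now $(p,r,\xi)$
are linear coordinates on $V^3$, and the form $\xi(r)$ on $V\oplus V^*$ has
signature zero.
\end{proof}

In particular, $\iCZ(\Phi_1\Phi_2)=\iCZ(\Phi_2\Phi_1)$ for all paths. We now
obtain the product formulas of \cite[Corollaries 3.4, 3.5 and 3.7]{GGP},
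keeping the notation of Theorem~\ref{thm:product}. The first is stated with
the H\"ormander index, defined by
$\mathfrak q\big(L,L';\gamma(0),\gamma(1)\big)=\mu_{L'}(\gamma)-\mu_L(\gamma)$
for a Lagrangian path $\gamma$.

\begin{cor}\label{cor:hormander}
For all continuous paths $\Phi_1,\Phi_2$,
\begin{align*}
\iCZ(\Phi_1\Phi_2)=\iCZ(\Phi_1)+\iCZ(\Phi_2)
&+\mathfrak q\big(\Delta,\Gr\,B_0^{-1};\Gr\,A_0,\Gr\,A_1\big)\\
&+\mathfrak q\big(\Delta,\Gr\,A_1^{-1};\Gr\,B_0,\Gr\,B_1\big).
\end{align*}
\end{cor}

\begin{proof}
Let $X\in\Spl$ and let $\Phi$ be a path. The rules defining $\mu$ are
invariant under the symplectic map $I\oplus X$, so
$\mu_{\Gr\,X^{-1}}(\Gr\,\Phi)=\iCZ(X\Phi)$. Theorem~\ref{thm:product}, with
constant first factor $X$, then gives
\[
\mathfrak q\big(\Delta,\Gr\,X^{-1};\Gr\,\Phi(0),\Gr\,\Phi(1)\big)
=\tfrac12\sigma\big(X,\Phi(1)\big)-\tfrac12\sigma\big(X,\Phi(0)\big).
\]
Add the cases $(X,\Phi)=(B_0,\Phi_1)$ and $(A_1,\Phi_2)$. Since $\sigma$ is
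symmetric, the sum is the right side of \eqref{eq:product}.
\end{proof}

\begin{cor}\label{cor:cayley}
Suppose that $\Phi_1(0)=\Phi_2(0)=I$, and put $A=\Phi_1(1)$, $B=\Phi_2(1)$. If
$I-A$ and $I-B$ are invertible, then
\begin{equation}\label{eq:classical}
\iCZ(\Phi_1\Phi_2)=\iCZ(\Phi_2\Phi_1)
=\iCZ(\Phi_1)+\iCZ(\Phi_2)+\tfrac12\sign(M_A+M_B).
\end{equation}
For arbitrary $A,B$, and every $\psi$ such that $I,A^{-1},B\in\Spl_\psi$,
\begin{multline}\label{eq:general}
\iCZ(\Phi_1\Phi_2)=\iCZ(\Phi_1)+\iCZ(\Phi_2)
+\tfrac12\sign\big(C_\psi(B)-C_\psi(A^{-1})\big)\\
-\tfrac12\sign C_\psi(B)+\tfrac12\sign C_\psi(A^{-1}).
\end{multline}
\end{cor}

\begin{proof}
The right side of \eqref{eq:product} is $\frac12\sigma(A,B)$. Apply
Lemma~\ref{lem:classical} and \eqref{eq:fixed}.
\end{proof}

\begin{rem}\label{rem:corrections}
In the July 2006 preprint \cite{GGP}, formula \eqref{eq:classical} has a minus
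sign before its last term, and \eqref{eq:general} and its hypothesis have $A$
in place of $A^{-1}$. Both corrections are necessary. On $\R^2$, let $J$ be
the rotation by $\pi/2$ and let $\omega=\langle J\cdot,\cdot\rangle$. For
$0<\theta<\pi$,
\[
C_{-I}(e^{\theta J})=2\tan(\theta/2)\,\langle\cdot,\cdot\rangle,\qquad
M_{e^{\theta J}}=-\tfrac12\cot(\theta/2)\,\langle\cdot,\cdot\rangle,
\]
so the path $t\mapsto e^{t\theta J}$, $0\le t\le1$, has index $1$ by
\eqref{eq:local}. Take it as both $\Phi_1$ and $\Phi_2$, with $\theta<\pi/2$.
The product has index $1$, in agreement with Corollary~\ref{cor:cayley},
whereas the two uncorrected formulas give $3$ and $2$.

These are slips that do not affect the method of \cite{GGP}. Its Corollary~3.4
and Proposition~3.6 combine to give exactly \eqref{eq:general}, and the minus
sign is the correct one for the opposite normalization of $M_A$.
\end{rem}

\section{An iteration inequality}\label{sec:iteration}

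The application to periodic orbits in \cite{GGP} rests on an estimate for
powers of a path, which also follows from Proposition~\ref{prop:split}.

\begin{cor}
For all $A,B\in\Spl$ we have $|\sigma(A,B)|\le2n$. Hence, for every continuous
path $\Phi:[0,1]\to\Spl$ with $\Phi(0)=I$ and every $N\ge1$,
\[
\big|\iCZ(\Phi^N)-N\,\iCZ(\Phi)\big|\le n(N-1).
\]
\end{cor}

\begin{proof}
By \eqref{eq:fixed}, $\sigma(A,B)=\sign(\alpha+\beta)-\sign\alpha-\sign\beta$
for two symmetric forms $\alpha,\beta$ on $V$. Intersecting maximal subspaces
on which they are nonpositive, and then maximal subspaces on which they are
negative definite, gives
\[
\mathrm n_+(\alpha+\beta)\le\mathrm n_+(\alpha)+\mathrm n_+(\beta),\qquad
\mathrm n_-(\alpha+\beta)\ge\mathrm n_-(\alpha)+\mathrm n_-(\beta)-2n.
\]
Thus $\sigma(A,B)\le2n$. The same argument for $-\alpha,-\beta$ gives
$\sigma(A,B)\ge-2n$. Now apply Theorem~\ref{thm:product} to $\Phi^k$ and
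$\Phi$ for $k=1,\dots,N-1$, and add.
\end{proof}

Equality holds for the direct sum of $n$ copies of the rotation path in
Remark~\ref{rem:corrections}, when $N\theta<\pi$. In particular, the constant
written $\frac12n$ in \cite[Corollary~3.7]{GGP} must be read as
$\frac12\dim V$.

\end{document}
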